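\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The theory of Pfaffian systems and of the exponential differential equations of non-constant semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirby axiomatized the reducts of an ordinary differentially closed field to the exponential differential equations of constant semiabelian varieties. We axiomatize the reduct to an arbitrary family of Pfaffian systems, with arbitrary coefficients. For one derivation no hypothesis is needed, and the reduct is model complete exactly when it defines the derivation. For several commuting derivations our axioms hold exactly when the systems are integrable. This covers the exponential equations of all commutative algebraic $D$-groups. We also extend Kirby's axiomatization by a Schanuel property and rotund varieties to non-constant semiabelian varieties.
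\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The exponential differential equation}

Let $\U$ be a differentially closed field of characteristic zero with $m\ge1$ commuting derivations $D_1,\dots,D_m$, and let $C$ be their common constant field. Fix an algebraically closed differential subfield $K$, and put $C_K=K\cap C$.

A semiabelian variety $S$ has Lie algebra $LS$ and tangent bundle $TS=LS\times S$. We write the group laws additively. If $S$ is defined over the constants, its exponential differential equation defines the group $\Gamma_S$ of pairs $(x,y)\in TS$ whose logarithmic derivatives agree. For $\mathbb G_m$ the equation is $D_ix=D_iy/y$. An irreducible $V\subseteq TS$ is \emph{rotund} if its image in $T(S/H)$ has dimension at least $\dim S/H$ for every semiabelian subvariety $H$.

\begin{theorem}[Kirby \cite{Kir09}]\label{kirby}
Let $m=1$ and let $\Ss$ be a collection of semiabelian varieties over a countable field of constants. The complete theory of $(\U;+,\cdot,C,(\Gamma_S)_{S\in\Ss})$, with that field named, is axiomatized by algebraic axioms, a Schanuel property, existential closedness for rotund varieties, and $C\ne\U$.
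\end{theorem}

Analogues have been obtained one equation at a time, each from an Ax--Schanuel theorem modelled on \cite{Ax71}. Aslanyan treated linear equations with constant coefficients \cite{Asl18}. The $j$-function was treated by Aslanyan \cite{Asl22} and by Aslanyan, Eterovi\'c and Kirby \cite{AEK}, who also proved existential closedness with several derivations. Bl\'azquez-Sanz, Casale, Freitag and Nagloo proved an Ax--Schanuel theorem for principal connections, and raised the prospect of existential closedness in that generality \cite{BCFN}. Kirby himself expected his results to extend to all commutative algebraic groups. Our first theorem treats all first order quasi-linear systems together, and uses no Ax--Schanuel theorem.

\subsection{Pfaffian systems}

A \emph{Pfaffian system} $\sigma$ over $K$ is a $K$-variety $X_\sigma$ with a coherent subsheaf of $\Omega_{X_\sigma/\Q}$. Locally it is generated by finitely many forms $\sum_j f_j\,dg_j$, where $f_j,g_j$ are regular functions over $K$. Its solution set $\Gamma_\sigma$ is defined by the equations
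\[\sum\nolimits_j f_j(a)\,D_i(g_j(a))=0\qquad(1\le i\le m).\]
The $g_j$ may lie in $K$. So when $m=1$ and $K\not\subseteq C$, we obtain every system $A(x)Dx=B(x)$ with polynomial coefficients. Integrability is the Frobenius condition, made precise in section~\ref{forms}.

Let $\Sigma$ be a set of Pfaffian systems containing the system $dx$ on the affine line, whose solution set is $C$. Let $\U_\Sigma$ be the field $\U$ with the predicates $\Gamma_\sigma$, $\sigma\in\Sigma$, and constants for $K$. In section~\ref{axioms} we define a theory $T_\Sigma$. It says that inconsistent systems have no solutions, and that solutions lift along a morphism whenever tangent vectors do. We also define a scheme ID, expressing infinite dimension.

\begin{theorem}\label{A}
\begin{enumerate}
\item[(a)] $\U_\Sigma\models T_\Sigma$ if and only if $m=1$ or every member of $\Sigma$ is integrable.
\item[(b)] If every member of $\Sigma$ is integrable then $T_\Sigma$ is complete, so it axiomatizes the theory of $\U_\Sigma$.
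\item[(c)] If $m=1$ and $\Sigma$ is arbitrary, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The theory of $\U_\Sigma$ is $T_\Sigma+\mathrm{ID}$. It is not model complete, and $D_1$ is not definable in $\U_\Sigma$, even with parameters.
\item[(ii)] The theory of $\U_\Sigma$ is $T_\Sigma$ with one further $\forall\exists$ sentence. It is model complete, and $D_1$ is definable from any $t$ with $D_1t=1$.
\end{enumerate}
\item[(d)] In (b) and (c), every formula is equivalent to a Boolean combination of existential formulas.
\end{enumerate}
\end{theorem}

Part (b) applies to every algebraic foliation. Examples are flat principal connections, and the hypergeometric and Painlev\'e equations written as $dy-z\,dx=dz-f(x,y,z)\,dx=0$. It also applies to the exponential equations of all commutative algebraic $D$-groups, constant or not (section~\ref{groups}). When $K\subseteq C$ the axioms do not involve $m$, so the theory in (b) is the same for every number of derivations.

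Aslanyan proved that a reduct which defines the derivation is model complete if its theory is inductive \cite{Asl17}. For Pfaffian reducts, part (c) removes that hypothesis and gives the converse.

\subsection{Non-constant semiabelian varieties}

A non-constant semiabelian variety $S$ has no logarithmic derivative in general, but its universal vector extension $\tilde S$ has one. The exponential equation of $\tilde S$ was studied by Bertrand and Pillay \cite{BP}. We define $\Gamma_S$ as the image in $TS$ of its solution set. For an elliptic curve, this equates the Manin map of $y$ with the Picard--Fuchs operator applied to $x$. It is an equation of higher order, so Theorem~\ref{A} does not describe the reduct to $\Gamma_S$.

\begin{theorem}\label{B}
Let $K$ be differentially closed, or a field of constants. Let $\Ss$ be a collection of semiabelian varieties over $K$, closed under products, semiabelian subvarieties and quotients. For every $m\ge1$, the complete theory of $(\U;+,\cdot,C,(\Gamma_S)_{S\in\Ss})$, with $K$ named, is the theory $T_\Ss$ of section~\ref{semiab}. It consists of algebraic axioms, Schanuel properties and existential closedness for rotund varieties.
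\end{theorem}

Any collection of semiabelian varieties over $\U$ is defined over a differentially closed subfield. The case $m=1$, $K\subseteq C$ recovers Theorem~\ref{kirby}. Transcendence results for non-constant groups over function fields are known; see \cite{Ber,BP,Gao}. We need a version relative to $K$ and all the constants of $\U$, and prove it directly.

\subsection{Outline of the paper}

Section~\ref{amalg} proves an amalgamation theorem for models of $T_\Sigma$. Section~\ref{reducts} verifies the axioms in differential fields. Section~\ref{fot} proves completeness.

The overall plan is that of \cite{Kir09}, after Hrushovski \cite{Hru}. For Theorem~\ref{A} we replace the predimension by a subspace of the K\"ahler differentials; derivations measure dimension in a similar way in \cite{Kir10}. The module of differentials comes from Pierce \cite{Pie}, and the lifting axiom is related to the geometric axioms of \cite{PP}. Lemmas~\ref{solve} and~\ref{rotund} follow arguments in \cite{Kir09,AEK}.

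We do not axiomatize non-integrable systems when $m\ge2$. Apart from Theorem~\ref{B}, equations of higher order are treated only with their derivatives present as extra variables.

Throughout, $\kappa$ is an infinite cardinal bounding the size of the language. \emph{Small} means of size at most $\kappa$, and \emph{saturated} means $\kappa^+$-saturated. We may assume that $\U$ is saturated.

\section{Amalgamation}\label{amalg}

\subsection{Differential forms}\label{forms}

Let $\dd$ be the $K$-span of the $D_i|_K$. For a field $F\supseteq K$, let $\Omega_F$ be the quotient of $\Omega(F/\Q)$ by the $F$-span of the forms on $K$ killed by $\dd$. Its dual $\Der_F$ consists of the derivations of $F$ whose restriction to $K$ is an $F$-linear combination of the $D_i$. It is closed under the Lie bracket.

For $K\subseteq A\subseteq F$ there is an exact sequence
\[0\to F\otimes_A\Omega_A\to\Omega_F\to\Omega(F/A)\to0.\]
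For a subspace $J\subseteq\Omega_A$ we write $FJ$ for its span in $\Omega_F$. If $B,B'\subseteq F$ are algebraically independent extensions of $A$, then $F\Omega_B\cap F\Omega_{B'}=F\Omega_A$.

For $a\in X_\sigma(F)$, let $\sigma(a)\subseteq\Omega_F$ be the span of the pullbacks along $a$ of the forms of $\sigma$. We call $\sigma$ \emph{integrable} if, for all $F$ and $a$ with $\sigma(a)\cap F\Omega_K=0$, the annihilator of $\sigma(a)$ in $\Der_F$ is closed under the bracket.

A \emph{tangent vector} at an $F$-point $y$ of a $K$-variety is a derivation from the local ring at $y$ to $F$ whose restriction to $K$ is an $F$-linear combination of the $D_i$. The annihilator of an involutive subbundle of the tangent bundle of a smooth variety is integrable. Indeed its forms satisfy $d\omega\in\sigma\wedge\Omega$ modulo the forms killed by $\dd$, and this relation pulls back along every point.

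\subsection{The axioms}\label{axioms}

A \emph{$\Sigma$-system} on a $K$-variety $Y$ is a finite sum $\rho=\sum\phi_j^*\sigma_j$, with $\sigma_j\in\Sigma$ and morphisms $\phi_j:Y\to X_{\sigma_j}$. The empty sum is allowed. In any structure we put $\Gamma_\rho=\bigcap\phi_j^{-1}\Gamma_{\sigma_j}$. If the $\sigma_j$ are integrable then so is $\rho$.

A tangent vector is \emph{$\rho$-integral} if it kills the forms of $\rho$. We call $\rho$ \emph{inconsistent} if there is no point, over any field, at which every $D_i|_K$ extends to a $\rho$-integral vector. A \emph{submersion} $f:(Y,\rho)\to(Z,\tau)$ of $\Sigma$-systems is a smooth surjective morphism of smooth irreducible $K$-varieties such that, at every point $y$, each $\tau$-integral vector at $f(y)$ is the image of a $\rho$-integral vector at $y$. These are conditions of linear algebra and do not refer to solutions.

The theory $T_\Sigma$ has the following axioms.
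\begin{enumerate}
\item[P0] $F$ is an algebraically closed field extension of $K$, each $\Gamma_\sigma$ is a subset of $X_\sigma(F)$, and $C\ne F$.
\item[P1] $\Gamma_\rho=\emptyset$ for every inconsistent $\Sigma$-system $\rho$.
\item[P2] $\Gamma_\tau\subseteq f(\Gamma_\rho)$ for every submersion $f:(Y,\rho)\to(Z,\tau)$.
\end{enumerate}

Submersions arise as follows. Let $Y\to Z$ be a dominant morphism of irreducible varieties, with generic points $y,z$, and suppose that
\begin{equation}\label{generic}
\rho(y)\cap K(y)\Omega_{K(z)}\subseteq K(y)\tau(z).
\end{equation}
By duality, integral vectors lift at $y$. Shrink $Y$ and $Z$ so that the morphism is smooth and surjective, the integral vectors form subbundles, and a linear lifting defined at $y$ is regular. The result is a submersion.

For $F\models T_\Sigma$, put
\[I(F)=\sum_{\sigma\in\Sigma}\ \sum_{a\in\Gamma_\sigma(F)}\sigma(a)\ \subseteq\ \Omega_F.\]

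\begin{lemma}\label{basic}
Let $F\models T_\Sigma$.
\begin{enumerate}
\item[(i)] $I(F)\cap F\Omega_K=0$.
\item[(ii)] A point $a\in X_\sigma(F)$ lies in $\Gamma_\sigma$ if and only if $\sigma(a)\subseteq I(F)$.
\item[(iii)] For each $n$ there is a set $\Theta_n$ of existential formulas, independent of $F$ and closed under disjunction, such that $\sum_{j=1}^n\lambda_j\,du_j\in I(F)$ if and only if $F\models\theta(\lambda;u)$ for some $\theta\in\Theta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any finite subset of $I(F)$ lies in $\tau(w)$ for a solution $w$ of a product $\tau$ of members of $\Sigma$.

(i) If $\tau(w)\cap F\Omega_K\ne0$, then on an open subset of the locus of $w$ over $K$ the system $\tau$ contains a nowhere vanishing section of $\mathcal O\otimes\Omega_K$. It is inconsistent there, contradicting P1.

(ii) Suppose $\sigma(a)\subseteq\tau(w)$. Let $Y=Z$ be the locus of $(a,w)$ over $K$, with the pullbacks of $\sigma$ and $\tau$. The identity satisfies \eqref{generic}, so P2 gives $a\in\Gamma_\sigma$. The converse is trivial.

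(iii) The quotient $\Omega_F/I(F)$ is generated by symbols $du$, subject to additivity, the Leibniz rule, the forms on $K$ killed by $\dd$, and the forms at solutions. A relation holds in it exactly when it is a linear combination of finitely many of these in the free vector space on the symbols. For each fixed shape of combination this is an existential condition.
\end{proof}

The scheme ID says, for each $n$ and $\theta\in\Theta_n$,
\[\exists u\,\forall\lambda\,(\theta(\lambda;u)\to\lambda=0).\]
If $F$ is saturated, then $\dim\Omega_F/I(F)$ is greater than $\kappa$ when ID holds, and finite when ID fails.

\subsection{Self-sufficient subfields}

For $K\subseteq A\subseteq F$ put $I_A=I(F)\cap\Omega_A$. We call $A$ \emph{self-sufficient}, and write $A\lhd F$, if
\[I(F)\cap F\Omega_A=FI_A.\]
By Lemma~\ref{basic}(i), $K\lhd F$ and $I_K=0$. If $M\prec F$, then Lemma~\ref{basic}(iii) shows that differentials $du_j$ which are independent modulo $I(M)$ stay independent modulo $I(F)$. So $M\lhd F$ and $I_M=I(M)$.

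\begin{lemma}\label{realize}
Let $F\models T_\Sigma$ be saturated, and let $A$ be a small subfield containing $K$. Let $B=A(b)$, where $b$ is a point of the variety of a $\Sigma$-system $\rho$, and suppose $\rho(b)\cap B\Omega_A\subseteq BI_A$. Then there is a field embedding $e:B\to F$ over $A$ with $e(b)\in\Gamma_\rho$.
\end{lemma}
\begin{proof}
We may enlarge $A$ inside $F$ by a finite tuple, taking $B$ algebraically independent from the enlargement over $A$. The intersection in the hypothesis then changes only by extension of scalars. So we may assume it lies in $B\tau(w)$, where $w$ is a solution in $A$ of a $\Sigma$-system $\tau$.

Work in an affine chart, and let $h$ be a polynomial over $A$ with $h(b)\neq0$. Choose a finite tuple $a$ from $A$ containing $w$, the coefficients of $h$, and the coefficients of generators of the ideal of $b$ over $A$. The projection from the $K$-locus of $(a,b)$ to that of $a$ satisfies \eqref{generic}. Shrink it to a submersion on which $h$ does not vanish. By P2 there is $b'\in\Gamma_\rho$ on the locus of $b$ over $A$ with $h(b')\ne0$. By saturation there is such a point which is generic over $A$.
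\end{proof}

\subsection{The amalgamation theorem}

\begin{theorem}\label{ext}
Let $F\models T_\Sigma$ be saturated and let $A\lhd F$ be small. Let $B$ be a small field extension of $A$, let $P$ be a family of points $p\in X_{\sigma_p}(B)$ with $\sigma_p\in\Sigma$, and put
\[J=BI_A+\sum\nolimits_{p\in P}\sigma_p(p)\subseteq\Omega_B.\]
Suppose that $J\cap B\Omega_A=BI_A$, and that either $F\models\mathrm{ID}$ or $J+B\Omega_A=\Omega_B$. Then there is a field embedding $e:B\to F$ over $A$ with
\[I(F)\cap F\Omega_{e(B)}=F\,e(J).\]
In particular $e(B)\lhd F$ and $I_{e(B)}=e(J)$.
\end{theorem}
\begin{proof}
Suppose first that $J+B\Omega_A=\Omega_B$. Lemma~\ref{realize} and saturation give an embedding $e$ which sends each $p$ to a solution. Then $Fe(J)\subseteq I(F)$, so
\[I(F)\cap F\Omega_{e(B)}=Fe(J)+\bigl(I(F)\cap F\Omega_A\bigr)=Fe(J).\]
Now suppose that $F\models\mathrm{ID}$.

\emph{Step 1: finitely generated pieces.} Let $b$ be a finite tuple from $B$ which includes finitely many of the points $p$, and let $\rho$ be the sum of the corresponding systems. Put $B_0=A(b)$ and $J_0=B_0I_A+\rho(b)$.

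Choose a tuple $x$ from $B_0$ such that $dx$ is a basis of $\Omega_{B_0}/(\rho(b)+B_0\Omega_A)$. By ID there is a tuple $x'$ from $F$, of the same length, with $dx'$ independent modulo $I(F)+F\Omega_A$. Both tuples are algebraically independent over $A$, so we may identify $A(x)$ with $A'=A(x')$. By the choice of $x$,
\[\rho(b)\cap B_0\Omega_{A'}=\rho(b)\cap B_0\Omega_A\subseteq B_0I_A.\]
Lemma~\ref{realize} gives $e_0:B_0\to F$ over $A'$ with $e_0(b)\in\Gamma_\rho$. We have $J_0+B_0\Omega_{A'}=\Omega_{B_0}$ and $I(F)\cap F\Omega_{A'}=FI_A$. The computation above therefore gives
\begin{equation}\label{finitepiece}
I(F)\cap F\Omega_{e_0(B_0)}=Fe_0(J_0).
\end{equation}

\emph{Step 2: compactness.} Consider the following conditions on a map $e:B\to F$.
\begin{enumerate}
\item $e$ is a field embedding over $A$, and $e(p)\in\Gamma_{\sigma_p}$ for $p\in P$.
\item For each $\delta\in\Der_B$ killing $J$ and each finite tuple $u$ from $B$, if $\lambda\in F^n$ and $\sum\lambda_j\,d(e(u_j))\in I(F)$, then $\sum\lambda_j\,e(\delta u_j)=0$.
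\end{enumerate}
By Lemma~\ref{basic}(iii), they form a small set of formulas in variables indexed by $B$. Given finitely many of them, apply Step 1 to a tuple $b$ containing every element mentioned. By \eqref{finitepiece}, each $\lambda$ in condition 2 is an $F$-linear combination of vectors $e_0(\mu)$ with $\mu\in B_0^n$ and $\sum\mu_j\,du_j\in J_0$. Since $J_0\subseteq J$, we have $\sum\mu_j\,\delta u_j=0$. So $e_0$ satisfies the given formulas.

By saturation some $e$ satisfies all the conditions. Condition 1 gives $Fe(J)\subseteq I(F)$. The functionals on $F\Omega_{e(B)}$ induced by the derivations $\delta$ have common kernel $Fe(J)$, so condition 2 gives the reverse inclusion.
\end{proof}

\section{Reducts of differential fields}\label{reducts}

\subsection{Existential closedness}

\begin{lemma}\label{solve}
Let $\rho$ be a Pfaffian system, integrable if $m\ge2$, and let $b$ be a point of its variety over a field $B=\U(b)$. Suppose that each $D_i$ extends to a derivation of $B$ killing $\rho(b)$. Then $\Gamma_\rho(\U)$ meets the locus of $b$ over $\U$ in a Zariski dense set.
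\end{lemma}
\begin{proof}
Choose a tuple $x$ from $B$ such that $dx$ is a basis of $\Omega(B/\U)$ modulo the image of $\rho(b)$. Subtracting suitable $\U$-derivations, we get extensions $D_i'$ which kill both $\rho(b)$ and $x$. For $i\neq j$, the bracket $[D_i',D_j']$ kills $\U$ and $x$, and it kills $\rho(b)$ by integrability. Hence it is zero. So $B$ is a differential field extension in which $b$ is a solution, and $\U$ is existentially closed in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(a)]
P0 is clear. At a solution $y$, the $D_i\circ y$ are integral vectors, so P1 holds.

Suppose that $m=1$ or that $\Sigma$ consists of integrable systems. Let $f:(Y,\rho)\to(Z,\tau)$ be a submersion and $z\in\Gamma_\tau(\U)$. Let $b$ be a generic point over $\U$ of a component of the smooth fibre $f^{-1}(z)$. The integral vector $D_i\circ z$ lifts to a $\rho$-integral vector at $b$. Together with $D_i$, this lift defines a derivation of $\U(b)$ killing $\rho(b)$. Lemma~\ref{solve} now gives P2.

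Conversely, suppose that $m\ge2$ and $\U_\Sigma\models T_\Sigma$. Let $\sigma\in\Sigma$, and let $b$ be a point with $\sigma(b)\cap B\Omega_K=0$, where $B=K(b)$. Choose an algebraically independent tuple $x$ from $B$ with $\Omega_B=\sigma(b)\oplus B\Omega_{K(x)}$. Identify $x$ with a tuple in $\U$ which is differentially independent over $K$. Apply Lemma~\ref{realize} over the differential field $K\langle x\rangle$, taking $B$ algebraically independent from it over $K(x)$. We may thus assume that $b\in\Gamma_\sigma(\U)$ and that the coordinates of all the $D_ix$ are algebraically independent over $B$.

Let $\omega$ be a form of $\sigma$, pulled back to $B$. A derivation $E$ killing $\sigma(b)$ is determined on $B$ by the pair $(E|_K,Ex)$. On such derivations,
\[\eta(E,E')=d\omega(E,E')=-\omega([E,E'])\]
is an alternating form in these pairs, with coefficients in $B$. We have $\eta(D_i,D_j)=0$. By algebraic independence, $\eta((D_i|_K,u),(D_j|_K,u'))=0$ for all $u,u'$ and all $i\ne j$. As $m\ge2$, this forces $\eta=0$. So $\sigma$ is integrable.
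\end{proof}

\subsection{Commutative algebraic groups}\label{groups}

A \emph{commutative algebraic $D$-group} over $K$ is a connected commutative algebraic group $G$ with a $K$-linear, bracket-preserving lift $\delta\mapsto\delta^G$ of $\dd$ to derivations of $\mathcal O_G$, compatible with the group law. Groups defined over $C_K$ have a trivial lift.

For the universal vector extension $\tilde S$ of a semiabelian variety, every derivation of $K$ has a compatible lift \cite{Bui}, \cite[\S3]{BP}. Since $\tilde S$ has no nonzero homomorphism to a vector group, the lift is unique and commutes with homomorphisms. By uniqueness, $\tilde S$ is a $D$-group.

For $y\in G(\U)$, the logarithmic derivative $\ell_i(y)\in LG$ is the translate to the identity of the vector $D_i\circ y-y\circ D_i^G$. The Lie derivatives along the $\delta^G$ preserve invariant forms. This defines a flat connection $\nabla$ on $LG^*$, and dually on $LG$. The exponential equation is
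\[\Gamma_G=\{(x,y)\in TG:\ \ell_i(y)=\nabla_ix\text{ for all }i\}.\]
It is the Pfaffian system annihilating the subbundle spanned by the lifts of $\dd$ to $TG$ and the invariant vector fields $(v,v)$, $v\in LG(K)$. The bracket of a lift with $(v,v)$ is $(\nabla_\delta v,\nabla_\delta v)$, so this subbundle is involutive. Hence Theorem~\ref{A}(b) applies to any collection of such groups.

For $g=(x,y)\in TG(F)$ and $\omega\in LG^*(K)$, put
\[\omega(g)=y^*\omega-d\langle\omega,x\rangle\in\Omega(F/K),\]
and extend this $F$-linearly in $\omega$. These are the images in $\Omega(F/K)$ of the forms of the system.

Let $L_i$ be the Lie derivative on $\Omega(\U/K)$, given by $L_i(f\,dh)=(D_if)\,dh+f\,d(D_ih)$. For $\omega\in LG^*(K)$,
\begin{equation}\label{cartan}
L_i(y^*\omega)=y^*(\nabla_i\omega)+d\langle\omega,\ell_i(y)\rangle.
\end{equation}
Indeed, put $v=D_i\circ y-y\circ D_i^G$. For a local form $\omega=f\,dh$, the difference between $L_i(y^*\omega)$ and the pullback of the Lie derivative along $D_i^G$ is
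\[v(f)\,d(h(y))+f(y)\,d(v(h))=d(\iota_v\omega)+y^*(\iota_v\,d\omega),\]
and invariant forms are closed. It follows from \eqref{cartan} that
\begin{equation}\label{horizontal}
L_i(\omega(g))=(\nabla_i\omega)(g)\qquad\text{for }g\in\Gamma_G.
\end{equation}

\subsection{The axioms for semiabelian varieties}\label{semiab}

Let $K$ and $\Ss$ be as in Theorem~\ref{B}. Then each $L\tilde S$ has a basis of horizontal vectors over $K$. The space of \emph{periods} $P_S\subseteq LS$ is the $C$-span of their images. A homomorphism $S\to S'$ maps $P_S$ into $P_{S'}$, and onto it if the homomorphism is surjective.

Call a semiabelian variety \emph{constant} if it descends to $C_K$. By rigidity, constancy passes to semiabelian subvarieties, quotients and isogenous varieties, and homomorphisms between constant varieties are defined over $C_K$. So $S$ has a largest constant semiabelian subvariety $S_0$. Put
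\[S^\flat=S_0(C),\qquad N_S=P_S\times S^\flat.\]
These groups are definable in the pair $(F,C)$ over $K$. If $S$ is constant then $N_S=TS(C)$.

The theory $T_\Ss$ has the following axioms, for all $S,S'\in\Ss$.
\begin{enumerate}
\item[S0] $F$ is an algebraically closed field extension of $K$. The subfield $C$ is proper, algebraically closed, and linearly disjoint from $K$ over $C_K=K\cap C$.
\item[S1] $\Gamma_S$ is a subgroup of $TS$ containing $N_S$ and the $K$-points of $\Gamma_S(\U)$. Every homomorphism $S\to S'$ maps $\Gamma_S$ into $\Gamma_{S'}$.
\item[S2] $(x,0)\in\Gamma_S$ if and only if $x\in P_S$.
\item[SP] If $(x,y)\in\Gamma_S$, there is a semiabelian subvariety $H$ with $\dim H\le\td(x,y/KC)$ and $y\bmod H\in(S/H)(K)+(S/H)^\flat$.
\item[SP$_0$] If $S\neq0$ is constant, $g\in\Gamma_S$ and $\td(g/C)\le\dim S$, then $g\in TS(C)+TH$ for a proper semiabelian subvariety $H$.
\item[EC] $\Gamma_S\cap V$ is Zariski dense in $V$ for every irreducible rotund $V\subseteq TS$.
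\end{enumerate}

The EC axiom in the arXiv version of \cite{Kir09} also asks the solution to avoid a constant family of proper subvarieties. That cannot be required for every rotund $V$, since all solutions on the curve $x=y$ in $T\mathbb G_m$ are constant. We do not need it.

We use the following form of Ax's theorem.

\begin{theorem}[{\cite[Theorem 3.8]{Kir09}}]\label{ax}
Let $\Delta$ be a set of derivations of a field, with common constant field $C'$, and let $S$ be a semiabelian variety over $C'$. Suppose that $g\in TS$ satisfies the exponential equation for each member of $\Delta$, and that
\[\td(g/C')-\rk\mathrm{Jac}_\Delta(g)<\dim S.\]
Then $g\in TS(C')+TH$ for a proper algebraic subgroup $H$ of $S$.
\end{theorem}

For an algebraically closed field $A\supseteq K$ and $g\in TS$, let $H(g/A)$ be the smallest semiabelian subvariety $H$ such that $g\bmod TH$ is $A$-rational. Put $r(g/A)=\dim H(g/A)$.

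\begin{lemma}\label{rotund}
Let $V\subseteq TS$ be irreducible over an algebraically closed field $A\supseteq K$, with generic point $g$, and let $B=A(g)^{\alg}$. Then $V$ is rotund if and only if $\omega\mapsto\omega(g)$ is injective from $LS^*(B)$ to $\Omega(B/A)$.
\end{lemma}
\begin{proof}
If the map is injective, the forms coming from $S/H$ show that $g\bmod TH$ has transcendence degree at least $\dim S/H$.

Conversely, let $V$ be rotund and let $s$ be the rank of the map. Let $\Delta\subseteq\Der(B/A)$ be the annihilator of its image, with constant field $C'$. Then $\rk\mathrm{Jac}_\Delta(g)=\dim V-s$. Put $H=H(g/C')$. Theorem~\ref{ax}, applied to a $C'$-translate of $g$ lying in $TH$, gives
\[\td(B/C')\ge\dim H+\dim V-s.\]
Rotundity gives $\td(C'/A)\ge\dim S-\dim H$. Adding, we get $s\ge\dim S$.
\end{proof}

\begin{prop}\label{algax}
$\U$ satisfies S0, S1, S2, SP$_0$ and EC.
\end{prop}
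\begin{proof}
S0 is standard, S1 follows from functoriality, and SP$_0$ from Theorem~\ref{ax}.

Let $W$ be the kernel of $\tilde S\to S$, a vector group which we identify with its Lie algebra. For $w\in W(\U)$ we have $w^*\omega=d\langle\omega,w\rangle$. So \eqref{cartan} shows that the definable homomorphism $w\mapsto\ell_i(w)-\nabla_iw$ takes values in $L\tilde S(K)$. By saturation its image is finite, hence zero. Thus $(\tilde x,w)\in\Gamma_{\tilde S}$ if and only if $\tilde x-w$ is horizontal. This gives S2.

Let $V$ be rotund, and let $\tilde g$ be generic over $\U$ in its preimage $\tilde V\subseteq T\tilde S$. Suppose that $\omega(\tilde g)=0$ in $\Omega(\U(\tilde g)/\U)$. Since $\tilde V$ is invariant under $W\times W$, the form $\omega$ kills $W$. So it comes from $S$, and is zero by Lemma~\ref{rotund}. The forms of the exponential system of $\tilde S$ are therefore independent in $\Omega(\U(\tilde g)/\U)$, and each $D_i$ extends to a derivation killing them. Lemma~\ref{solve} gives EC.
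\end{proof}

Applying EC to $LS\times\{y\}$ shows that every $y\in S$ has a \emph{logarithm}, that is, an $x$ with $(x,y)\in\Gamma_S$. With S2, this shows that our $\Gamma_S$ agrees with Kirby's when $S$ is constant. Moreover, every point of $S(K)$ has a logarithm in $LS(K)$. This is trivial if $K\subseteq C$, and otherwise holds because $K\prec\U$.

\subsection{The Schanuel property}

We use the generalized Albanese map \cite{FW}: over an algebraically closed field of characteristic zero, a closed regular $1$-form on a smooth variety is the pullback of an invariant form under a morphism to a connected commutative algebraic group. Only the affine case is needed. There the semiabelian Albanese map lifts to the universal vector extension, whose invariant forms represent all of $H^1_{\mathrm{dR}}$, and a factor $\mathbb G_a$ accounts for exact forms.

\begin{theorem}\label{sp}
$\U$ satisfies SP.
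\end{theorem}
\begin{proof}
Lift $g=(x,y)\in\Gamma_S$ to $\tilde g\in\Gamma_{\tilde S}$. Let $\omega_1,\dots,\omega_n$ be a horizontal basis of $L\tilde S^*(K)$, and put $\alpha_j=\omega_j(\tilde g)$. These are closed forms. By linear disjointness, $\Omega(C/C_K)$ embeds in $\Omega(\U/K)$ as the $C$-span of the $dc$, $c\in C$.

\emph{Step 1: the relations are defined over $C_K$.} Put
\[R=\Bigl\{a\in C^n:\ \sum a_j\alpha_j\in\Omega(C/C_K)\Bigr\}.\]
The $L_i$ kill each $dc$, and kill each $\alpha_j$ by \eqref{horizontal}. Applying the $L_i$ to a minimal linear relation shows that such relations have constant coefficients, up to scaling. So $R$ spans all $\U$-linear relations among the $\alpha_j$ in $\Omega(\U/KC)$.

Suppose $\sum a_j\alpha_j=\beta\in\Omega(C/C_K)$ with $a\in R$. Let $\partial\in\Der(C/C_K)$, extended to a $K$-derivation of $\U$. Apply $d$ and contract with $\partial$ to get
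\[\sum(\partial a_j)\alpha_j=\sum\alpha_j(\partial)\,da_j+\iota_\partial\,d\beta.\]
The right side vanishes in $\Omega(\U/KC)$, so $\partial a\in R$. Hence the reduced echelon basis of $R$ has its entries in $C_K$. Let $\omega_1',\dots,\omega_s'$ be the corresponding combinations of the $\omega_j$.

\emph{Step 2: a subgroup.} Each $\omega_k'(\tilde g)$ is a closed element of $\Omega(C/C_K)$. So there are a connected commutative group $G$ over $C_K$, a point $c\in G(C)$, and invariant forms $\eta_k$ with $\omega'_k(\tilde g)=c^*\eta_k$.

Let $Z$ be the locus of $(\tilde g,c)$ over $K$. As in \cite[Proposition 3.7]{Kir09}, consider the connected algebraic subgroup $J\subseteq T\tilde S\times G$ generated by $Z-Z$. The invariant forms $\omega_k'(\,\cdot\,)-\eta_k$ vanish on $Z$. They vanish on $J$ too, because a signed sum map from a power of $Z$ to $J$ is dominant.

Let $\bar G$ be the maximal semiabelian quotient of $G$. Let $J'$ be the image of $J$ in $S\times\bar G$, and let $H$ be the identity component of $J'\cap S$.

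\emph{Step 3: the point $y$ modulo $H$.} The locus of $c$ over $K$ is defined over $C_K$. So $Z$ has a $K$-point whose last coordinate $c_0$ lies in $G(C_K)$. Let $y_0$ be its image in $S$. Then $(y-y_0,\bar c-\bar c_0)\in J'$. The map $J'/H\to\bar G$ has finite kernel, so $J'/H$ is constant and this point gives one of its $C$-points. Projecting, $y-y_0\bmod H$ lies in $(S/H)^\flat$.

\emph{Step 4: the dimension of $H$.} Let $J_1$ be the preimage of $H$ in $J$, and put $J_2=J_1\cap(0\times\tilde S\times0)$. Then $J_1/J_2$ is a vector group. As $H$ has no nonzero vector quotient, $J_2$ maps onto $H$. Each $\omega_k'$ kills $LJ_2$.

Suppose that $\omega\in LS^*(\U)$ and $\omega(g)=0$ in $\Omega(\U/KC)$. By Step 1 the pullback of $\omega$ to $\tilde S$ is a combination of the $\omega_k'$, so $\omega$ kills $LH$. The forms $\omega(g)$ therefore span a space of dimension at least $\dim H$ in $\Omega(\U/KC)$. Hence $\td(g/KC)\ge\dim H$.
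\end{proof}

\section{The first order theory}\label{fot}

\subsection{Completeness for Pfaffian systems}

A \emph{partial isomorphism} between models of $T_\Sigma$ is a field isomorphism $A\to A'$ over $K$, between small self-sufficient subfields, which carries $I_A$ to $I_{A'}$. By Lemma~\ref{basic}(ii) it preserves the predicates $\Gamma_\sigma$ and their complements.

\begin{prop}\label{bf}
Partial isomorphisms between saturated models of $T_\Sigma+\mathrm{ID}$ are elementary. This theory is complete, and every formula is equivalent in it to a Boolean combination of existential formulas.
\end{prop}
\begin{proof}
Identify $A\lhd F$ with $A'\lhd F'$. Given $b\in F'$, take a small $B\prec F'$ containing $A'$ and $b$. Apply Theorem~\ref{ext} with $P$ the family of all solutions in $B$, so that $J=I_B$. It extends the partial isomorphism to $B$. By symmetry we have a back-and-forth system. It contains the identity on $K$, which gives completeness.

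Suppose that $a\in F$ and $a'\in F'$ satisfy the same existential formulas. Let $a_0$ consist of $a$ and a finite tuple from $K$ whose differentials span $\Omega_K$. Obtain $a_{n+1}$ from $a_n$ by appending the entries of the reduced echelon basis of
\[R_n=\Bigl\{\lambda:\ \sum\lambda_j\,d(a_n)_j\in I(F)\Bigr\}.\]
Define $a_n'$ in the same way. By Lemma~\ref{basic}(iii), the existential type of $a_n$ determines the pivot positions of $R_n$. Each basis vector is the unique element of $R_n$ with its pivot entries, so it is defined over $a_n$ by an existential formula. By induction, $a_n$ and $a_n'$ have the same existential type for every $n$.

The field generated over $K$ by all the $a_n$ is self-sufficient, and $a_n\mapsto a_n'$ defines a partial isomorphism. So $a$ and $a'$ have the same type, and compactness finishes the proof.
\end{proof}

\begin{prop}\label{id}
If every member of $\Sigma$ is integrable then $T_\Sigma$ implies ID.
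\end{prop}
\begin{proof}
Let $F$ be a saturated model in which ID fails. Choose a small $M\prec F$ containing a finite tuple $u$ such that $du$ spans $\Omega_F/I(F)$. Take $t\in M\setminus C$. By Lemma~\ref{basic}(ii), $dt\notin I_M$, so some $D\in\Der_M$ kills $I_M$ and has $Dt=1$. Since $M\lhd F$, it extends to $D\in\Der_F$ killing $I(F)$.

For every $x\in F$ there is a solution $w$ of a $\Sigma$-system $\rho$ with $dx\in\rho(w)+F\Omega_M$. By Lemma~\ref{basic}(iii) and saturation, we can take $\dim\rho(w)\le N$ with $N$ independent of $x$.

Let $\mathfrak a$ be the space of derivations of $F$ over $M$ which kill $\rho(w)$, and let $F_0$ be its field of constants. Then $x\in F_0$ and $\td(F_0/M)\le N$. By integrability and $D(M)\subseteq M$, we have $[D,\mathfrak a]\subseteq\mathfrak a$. Hence $F_0$ is stable under $D$.

Now $C$ is infinite, so it contains $c_0,\dots,c_N$ algebraically independent over $M$. Take $x=\sum c_it^i$. Since $Dc_i=0$, repeated differentiation puts every $c_i$ in $F_0$, a contradiction.
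\end{proof}

This proves Theorem~\ref{A}(b), and part (d) whenever ID holds.

\subsection{Definability of the derivation}

\begin{proof}[Proof of Theorem~\ref{A}(c)]
Write $D=D_1$. By part (a), $\U_\Sigma\models T_\Sigma$.

\emph{Case 1: ID holds.} The theory is $T_\Sigma+\mathrm{ID}$ by Proposition~\ref{bf}.

Choose $u,v$ with $du,dv$ independent modulo $I(\U)+\U\Omega_K$, and a small $M\prec\U_\Sigma$ containing them. Let $B=M(c)$ with $c$ transcendental, and put $c'=v-cu$. Let $P$ consist of the solutions in $M$, together with $c,c'$ as points of the system $dx$. Then
\[J=BI_M+B\,dc+B(dv-c\,du),\]
so $J\cap B\Omega_K=0$ and $J\cap\Omega_M=I_M$. Theorem~\ref{ext}, applied over $K$, gives a map $e$. By Lemma~\ref{basic}(ii), its restriction to $M$ is an embedding of structures. But $e(v)\in Ce(u)+C$, whereas $v\notin Cu+C$. So the theory is not model complete.

Next we show that a small algebraically closed $A\lhd\U_\Sigma$ is definably closed. Take $y\notin A$ and a small $B\prec\U_\Sigma$ containing $A$ and $y$. Let $B'$ be a copy of $B$, linearly disjoint from it over $A$. Put $E=BB'$ and $J=EI_B+EI_{B'}$. Since $E\Omega_B\cap E\Omega_{B'}=E\Omega_A$ and $A$ is self-sufficient,
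\[J\cap E\Omega_B=EI_B,\qquad J\cap E\Omega_{B'}=EI_{B'}.\]
Theorem~\ref{ext} embeds $E$ in $\U$ over $B$. The induced map from $B$ to the image of $B'$ is a partial isomorphism which fixes $A$ and moves $y$. It is elementary, so $y$ is not definable over $A$.

Suppose now that $D$ is definable over a small $M\prec\U_\Sigma$. If $dx\notin I(\U)+\U\Omega_M$, then $M(x)^{\alg}$ is self-sufficient, hence stable under $D$. Every element of $\U$ is a difference of two such $x$, so is differentially algebraic over $M$. This contradicts saturation.

\emph{Case 2: ID fails.} Let $du_1,\dots,du_n$ be a basis of $\Omega_\U/I(\U)$. Define linearly independent derivations $\delta_j$ by $dy\equiv\sum\delta_j(y)\,du_j$. They are definable, by Lemma~\ref{basic}(iii) and saturation. Every definable derivation of an ordinary differentially closed field is a multiple of $D$ \cite[Theorem 3.1]{Asl17}. So $n=1$, and $I(\U)$ is the kernel of $D$ on $\Omega_\U$. By saturation there is $\theta\in\Theta_2$ such that $\U_\Sigma$ satisfies
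\begin{equation}\label{rankone}
\forall t\,\forall y\,\bigl(t\in C\ \vee\ \exists z\,\theta(1,-z;y,t)\bigr).
\end{equation}
When $Dt=1$, the formula $\theta(1,-z;y,t)$ defines $z=Dy$.

In every model $F$ of $T_\Sigma$ and \eqref{rankone}, the space $\Omega_F/I(F)$ has dimension one. Consider the partial isomorphisms whose domain contains an element outside $C$. They form a back-and-forth system between saturated models, by the second alternative of Theorem~\ref{ext}. The system is nonempty: use $K$ if $K\not\subseteq C$, and otherwise use $K(t)$ for any $t\notin C$. So the theory is complete.

If $F\subseteq F'$ are models, then $I(F)\subseteq I(F')$, and both quotients are spanned by the nonzero class of $dt$, for any $t\in F\setminus C$. Hence $F\lhd F'$ and $I_F=I(F)$. Enlarging $\kappa$, the identity on $F$ is a partial isomorphism between saturated elementary extensions of $F$ and $F'$. So $F\prec F'$. This proves model completeness, and the remaining case of part (d).
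\end{proof}

\subsection{Completeness for semiabelian varieties}

We prove Theorem~\ref{B}. By Proposition~\ref{algax} and Theorem~\ref{sp}, $\U$ satisfies the axioms of $T_\Ss$.

They are first order. The criterion in Lemma~\ref{rotund} is definable in families of varieties, as is irreducibility, and this deals with EC. For SP, fix $d$ and a family $(V_c)$ of subvarieties of $TS$ over $K$. Consider the pairs $(g,c)$ with $c$ constant, $\dim V_c\le d$ and $g=(x,y)\in\Gamma_S\cap V_c$. They are covered by the definable conditions
\[y\bmod H\in z+(S/H)^\flat,\qquad \dim H\le d,\quad z\in(S/H)(K).\]
By saturation of $\U$, finitely many suffice. The resulting sentences imply SP, and we take them as its first order form. The same argument applies to SP$_0$.

Let $F\models T_\Ss$ be saturated and put $E=(KC)^{\alg}$. By S1, $\Gamma_{S\times S'}=\Gamma_S\times\Gamma_{S'}$. Since logarithms exist and $P_S$ maps onto $P_{S/H}$, the map $\Gamma_S\to\Gamma_{S/H}$ is onto. Taking a further logarithm in $H$ gives, for $g\in TS$,
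\begin{equation}\label{correct}
g\bmod TH\in\Gamma_{S/H}\quad\Longrightarrow\quad g\in\Gamma_S+(LH\times0).
\end{equation}
We cannot assume that $\Gamma_S\cap TH=\Gamma_H$, as one can in the constant case, because $P_S\cap LH$ need not equal $P_H$. This is the main extra difficulty below.

Call a subfield $A$ \emph{strong} if it is algebraically closed, contains $E$, has finite transcendence degree over $E$, and satisfies
\[\td(g/A)\ge r(g/A)\qquad\text{for all }S\text{ and all }g\in\Gamma_S.\]
Call $g$ \emph{tight} over $A$ if equality holds. If $A$ is strong, the locus over $A$ of any $g\in\Gamma_S$ is an $A$-translate of a rotund subvariety of $TH$, where $H=H(g/A)$. This follows by applying the inequality to the images of $g$ in quotients.

By SP and S2, and because $K$-points have logarithms in $K$, the field $E$ is strong and
\begin{equation}\label{base}
\Gamma_S(E)=\Gamma_S(\U)\cap TS(K)+N_S.
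\end{equation}
Let $\mathrm{cl}(A)$ be the union of the fields $A(g)^{\alg}$ with $g$ tight over $A$.

\begin{lemma}\label{steps}
Let $A$ be strong.
\begin{enumerate}
\item[(i)] If $g$ is tight over $A$ then $A(g)^{\alg}$ is strong.
\item[(ii)] If $b\notin\mathrm{cl}(A)$ then $A(b)^{\alg}$ is strong and has the same $\Gamma$-points as $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $B=A(g)^{\alg}$ and let $g'\in\Gamma_{S'}$. The group $H((g,g')/A)$ maps onto $H(g/A)$. If $H'\subseteq S'$ is the identity component of the kernel, then $g'\bmod TH'$ is $B$-rational. So
\[r(g'/B)\le r((g,g')/A)-r(g/A)\le\td(g,g'/A)-\td(g/A)=\td(g'/B).\]

(ii) Put $B=A(b)^{\alg}$. If $g\in\Gamma_S$ and $\td(g/B)<r(g/B)$, then
\[\td(g/A)\le\td(g/B)+1\le r(g/B)\le r(g/A)\le\td(g/A).\]
So $g$ is tight and $b\in A(g)^{\alg}$, a contradiction. A point of $\Gamma_S(B)\setminus\Gamma_S(A)$ would also be tight, with the same consequence.
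\end{proof}

\begin{lemma}\label{small}
Let $A$ be strong. Every finite subset of $A$ lies in a small algebraically closed field $A_0$, with $K\subseteq A_0\subseteq A$, such that $A_0$ is linearly disjoint from $C$ over $A_0\cap C$ and $\Gamma_S(A)=\Gamma_S(A_0)+N_S$ for all $S$.
\end{lemma}
\begin{proof}
Among all $\Gamma$-points of $A$, choose $g=(x,y)\in\Gamma_S(A)$ with $r(g/E)$ maximal. For $g'=(x',y')\in\Gamma_{S'}(A)$, put $H^*=H((g,g')/E)$ and $Q=(S\times S')/H^*$. By maximality, $S'\to Q$ has finite kernel. By \eqref{base}, $(y,y')\bmod H^*\in z+Q^\flat$ for some $z\in Q(K)$.

There are at most $\kappa$ pairs $(H^*,z)$. Two points $y'$ with the same pair differ by an element of the preimage of $Q^\flat$, in which $(S')^\flat$ has finite index. So $\Gamma_{S'}(A)/N_{S'}$ is small. Take $A_0=A\cap M$, where $M\prec F$ is small and contains the given set and representatives for all these quotients.
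\end{proof}

\begin{lemma}\label{infdim}
If $A$ is strong then $\mathrm{cl}(A)\ne F$.
\end{lemma}
\begin{proof}
Suppose otherwise. For tight $g$, Lemma~\ref{rotund} shows that the forms $\omega(g)$ span $\Omega(A(g)/A)$. So for every $b\in F$ there are $S$, $g\in\Gamma_S$ and $\omega\in LS^*(F)$ with $db=\omega(g)$ in $\Omega(F/A)$. This remains true when $A$ is enlarged. By Lemma~\ref{steps}(i) we may therefore assume that $A$ contains some $t\notin C$.

Write $A=E(a)^{\alg}$ with $a$ finite, and take $A_0\ni a,t$ as in Lemma~\ref{small}. For every $b$ we have
\[db\in\omega(g)+\langle da,dc_1,\dots,dc_k\rangle\quad\text{in }\Omega(F/K),\]
for some $S,k,g,\omega$ and constants $c_j$. As in Lemma~\ref{basic}(iii), this is a small disjunction of definable conditions on $b$. By saturation, and taking products, one $S$ and one $k$ work for all $b$.

Now let $b\in A$. Then $\omega(g)=0$ in $\Omega(F/A)$, so by Lemma~\ref{rotund} the form $\omega$ kills $LH$, where $H=H(g/A)$. Thus $\omega(g)=\omega(\bar g)$ with
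\[\bar g\in\Gamma_{S/H}(A)=\Gamma_{S/H}(A_0)+N_{S/H}.\]
Such a point is algebraic over $A_0$ and at most $3\dim S$ constants. Hence each $b\in A$ lies in $A_0(c)^{\alg}$ for a tuple $c$ of at most $n=k+3\dim S$ constants.

By linear disjointness there is a derivation $\partial$ of $A$ over $C$ which preserves $A_0$ and has $\partial t=1$. Take $b=\sum_{i=0}^nc_i't^i$, with constants $c_i'$ algebraically independent over $A_0$. The field $A_0(c)^{\alg}$ is stable under $\partial$, so it contains all $n+1$ of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
It remains to show that $T_\Ss$ is complete. Take saturated models $F_1,F_2$. Passing to suitable elementary extensions, we may assume that their constant fields have the same cardinality, and identify them over $C_K$. By S0 and \eqref{base}, $E$ is then a common strong substructure. We show that the isomorphisms over $E$ between strong substructures form a back-and-forth system.

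Let $A$ be a common strong substructure and $b\in F_1$. If $b\notin\mathrm{cl}(A)$, use Lemmas~\ref{steps}(ii) and~\ref{infdim} to match it with an element of $F_2\setminus\mathrm{cl}(A)$. Otherwise $b\in B=A(g)^{\alg}$ for a tight $g\in\Gamma_S(F_1)$. Put $H=H(g/A)$.

\emph{Step 1: choosing the generator.} Among all $S$ and all tight $g$ with $B=A(g)^{\alg}$, choose one for which $\dim_C(P_S\cap LH)$ is least.

Let $g'\in\Gamma_{S'}(B)$ and $H^*=H((g,g')/A)$. Then $(g,g')$ is another tight generator, and $H^*\to H$ is an isogeny. By minimality, the injection $P_{S\times S'}\cap LH^*\to P_S\cap LH$ is onto. Hence:
\begin{equation}\label{star}
\text{if $v\in LH^*$ projects to an element of $P_S$, then $v\in P_S\times P_{S'}$.}
\end{equation}

\emph{Step 2: a generic solution in $F_2$.} Let $V$ be the locus of $g$ over $A$. Lift $g\bmod TH\in\Gamma_{S/H}(A)$ to $\gamma\in\Gamma_S(F_2)$. Then $V-\gamma$ is rotund in $TH$, so $\Gamma_S(F_2)\cap V$ is dense in $V$ by EC. Take $A_0$ as in Lemma~\ref{small}, with $V$ defined over it. By saturation there is $g_2\in\Gamma_S(F_2)\cap V$ generic over $A_0$.

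Put $H'=H(g_2/A)\subseteq H$. We claim that $H'=H$. Suppose not, and write bars for images modulo $H'$ or $TH'$, so that $\bar H\ne0$. Since
\[\td(g_2/A_0(\bar g_2))\ge\td(g_2/A)\ge\dim H'\]
and $\dim V=\dim H$, we have $\dim\bar V\le\dim\bar H$.

The point $\bar g_2$ lies in $\Gamma_{\bar S}(A)=\Gamma_{\bar S}(A_0)+N_{\bar S}$. The group $N_{\bar S}$ is the image of the $C$-points of a constant algebraic group under a $K$-homomorphism. By linear disjointness, the locus over $A_0$ of such a $C$-point has dense $C$-points. So the points of $N_{\bar S}$ are dense in the irreducible variety
\[V'=\bar V-\bar g_2\subseteq T\bar H,\]
which contains $0$.

Now work in $F_1$ with $(x,y)=\bar g-\bar g_2$. This point lies in $\Gamma_{\bar S}\cap V'$, and $H((x,y)/A)=\bar H$. By the density just proved, $y$ lies in the identity component $H_0$ of $\bar S_0\cap\bar H$. By S2, $(x,y)\bmod TH_0$ is $A$-rational. Hence $H_0=\bar H$, and $\bar H$ is constant.

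Choose $x'$ with $g'=(x',y)\in\Gamma_{\bar H}$. Then $x-x'\in P_{\bar S}$, so $g'-\bar g$ is $A$-rational. Thus $g'$ is $B$-rational, and $H((g,g')/A)$ is the graph of $H\to\bar H$. By \eqref{star}, the image of $P_S\cap LH$ in $L\bar H$ lies in $P_{\bar H}$. This image is $P_{\bar S}\cap L\bar H$, since $P_S\to P_{\bar S}$ is onto. Therefore
\[P_{\bar S}\cap L\bar H=P_{\bar H}.\]
It follows that $(x,y)\in\Gamma_{\bar H}$ and that $N_{\bar S}\cap T\bar H=T\bar H(C)$. So $V'$ has dense $C$-points and is defined over $C$. Then $\td(x,y/C)\le\dim\bar H$, and SP$_0$ contradicts $H((x,y)/A)=\bar H$. This proves the claim.

Consequently $\td(g_2/A)\ge\dim H=\dim V$. So $g_2$ is tight and is generic in $V$ over $A$. Extend $g\mapsto g_2$ to a field isomorphism $e:B\to A(g_2)^{\alg}$ over $A$. Both fields are strong by Lemma~\ref{steps}(i).

\emph{Step 3: $e$ preserves $\Gamma$.} Let $g'\in\Gamma_{S'}(B)$ and $H^*=H((g,g')/A)$. The points $(g,g')$ and $(g_2,eg')$ have the same image modulo $TH^*$, and this image is a $\Gamma$-point of $A$. By \eqref{correct} in $F_2$,
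\[(g_2,eg')\in\Gamma_{S\times S'}+(v,0)\qquad\text{for some }v\in LH^*.\]
Since $g_2\in\Gamma_S$, the projection of $v$ to $LS$ is a period. By \eqref{star}, $v$ is a period. So $eg'\in\Gamma_{S'}$.

Conversely, let $g'\in TS'(B)$ with $eg'\in\Gamma_{S'}$. The group $H^*=H((g,g')/A)=H((g_2,eg')/A)$ maps onto $H$ with finite kernel, because $g_2$ is tight. Applying \eqref{correct} in $F_1$ gives $v\in LH^*$ with $(g,g')-(v,0)\in\Gamma_{S\times S'}$. Its projection to $LS$ is a period, so $v$ is $A$-rational. Let $v'$ be its component in $LS'$. Then $g'-(v',0)\in\Gamma_{S'}(B)$, so the first part gives $eg'-(v',0)\in\Gamma_{S'}$. Hence $v'$ is a period and $g'\in\Gamma_{S'}$.

Thus $e$ is an isomorphism of strong substructures whose domain contains $b$. By symmetry we have a back-and-forth system, and $F_1\equiv F_2$.
\end{proof}

\end{document}
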